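\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Infinitely many embedded eigenvalues for Dirichlet-to-Neumann operators and water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the Dirichlet-to-Neumann operator of a smooth, asymptotically flat planar domain can have infinitely many eigenvalues embedded in its essential spectrum. In our examples, which have one hole, the number of eigenvalues grows at the largest possible rate. The method also applies to the linear water-wave problem: every symmetric pair of wall-sided, surface-piercing bodies has arbitrarily small smooth perturbations that trap waves at infinitely many frequencies.
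\end{abstract}

\section*{Introduction}

Let $\Omega\subset\R^2$ be an unbounded domain with smooth boundary. Its Dirichlet-to-Neumann operator $\Lambda$ is the selfadjoint operator in $L_2(\partial\Omega)$ whose quadratic form is the Dirichlet integral of the harmonic extension. When $\Omega$ is close to a half-plane at infinity, the essential spectrum of $\Lambda$ is $[0,\infty)$, so every positive eigenvalue is embedded. We ask whether there can be infinitely many such eigenvalues. The question arises in two contexts.

1) Galkowski, Malagutti and Wang \cite{GMW26} have developed scattering theory for $\Lambda$ on asymptotically conic Lipschitz domains. They prove that the eigenvalues in $[\delta,\infty)$, $\delta>0$, form a discrete set. They show that this set is finite for simply connected planar domains that are smooth away from one point, and for scaling invariant domains in higher dimensions. For other domains their theorem leaves finiteness undecided.

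2) In the linear theory of water waves the spectral condition is imposed on the free surface only, and the eigenfunctions are called trapped modes. John \cite{J50} and Ursell \cite{U50} excluded them under geometric assumptions. McIver \cite{M96} constructed a symmetric pair of surface-piercing bodies that traps a wave of a prescribed frequency; for later examples see \cite{LK97} and the book by Kuznetsov, Maz'ya and Vainberg \cite{KMV02}. We know of no earlier example of a fixed pair of bodies with infinitely many trapping frequencies.

We show that there can be infinitely many eigenvalues in both situations. For $\Lambda$, a single hole suffices, and we find the optimal growth of their number:

\begin{bigthm}\label{A}
There is a smooth domain $\Omega$, obtained by removing one compact hole of perimeter $2\pi$ from the region below a graph $y=f(x)$ with $f^{(j)}(x)=O(|x|^{-1-j})$ for all $j\ge0$, such that for every sufficiently large integer $k$,
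\begin{equation}\label{star}
\Lambda\text{ has exactly two eigenvalues in }[k-\tfrac12,k+\tfrac12],\text{ counted with multiplicity.}\tag{$*$}
\end{equation}
They equal $k+O(k^{-\infty})$. The domain can be taken to be the image of a half-plane with a circular hole under a conformal map arbitrarily $C^\infty$-close to the identity.

The number two is maximal: If a smooth domain has one hole, of perimeter $2\pi$, and coincides with a half-plane outside a compact set, then for large $k$ there are at most two eigenvalues in this interval.
\end{bigthm}

The domains in the first statement belong to the class studied in \cite{GMW26}. Their eigenvalues have the same asymptotics as the Steklov eigenvalues of the unit disc. Thus every high-frequency oscillation of the boundary of the hole fails to radiate.

For water waves, let $0<x_1<x_2$, and let $\Gamma$ be a smooth simple arc from $(x_1,0)$ to $(x_2,0)$ which otherwise lies in the quadrant $\{x>0,\ y<0\}$. We call $\Gamma$ \emph{wall-sided} if it is vertical near both ends. Let $\Gamma^*$ be its mirror image in the $y$-axis, let $\Omega$ be the unbounded component of $\{y<0\}\setminus(\Gamma\cup\Gamma^*)$, and let $\Sigma=\{y=0,\ |x|\notin[x_1,x_2]\}$ be the free surface. A trapped mode with parameter $\nu>0$ is a harmonic function $U\ne0$ in $\Omega$ with
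\begin{equation}\label{starstar}
\partial_yU=\nu U\text{ on }\Sigma,\qquad \partial_nU=0\text{ on }\Gamma\cup\Gamma^*,\qquad
\int_\Omega|\nabla U|^2+\int_\Sigma U^2<\infty.\tag{$**$}
\end{equation}

\begin{bigthm}\label{B}
Every $C^\infty$-neighbourhood of a wall-sided arc contains a smooth arc $\Gamma$, meeting the free surface at right angles, for which \eqref{starstar} has trapped modes for a sequence $\nu_j\to\infty$.
\end{bigthm}

The proofs start from the fact that, in arclength, the operator is $|D|$ plus a smoothing operator. For bounded domains this is classical; see Edward \cite{E93} and Girouard et al.\ \cite{GPPS14}. A wave of frequency $k$ on the compact part of the boundary therefore radiates with amplitude $O(k^{-\infty})$. We introduce a small perturbation on each part of the boundary. The first converts some of the wave to low frequency, a Poisson-type kernel carries it across the domain, and the second converts it back. The resulting second-order term dominates the radiation amplitude, and we can choose its sign. A topological argument then makes all the amplitudes vanish simultaneously.

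The reduction to scalar equations is of the usual Feshbach type. Tuning parameters to keep an eigenvalue embedded is an established idea; see Nazarov \cite{N11} and Agmon, Herbst and Maad Sasane \cite{AHM11}. Infinitely many embedded eigenvalues were constructed for Schr\"odinger operators by Naboko \cite{N86} and Simon \cite{S97}, using slowly decaying oscillations at infinity. Here the boundary is asymptotic to a line with symbol estimates, and the mechanism is the nonlocality of the operator.

\medskip
\noindent{\it Outline.} In Section 1 we transfer both problems to a circle and a line. Section 2 contains the high-frequency analysis and the upper bound in Theorem \ref{A}. The domains in Theorem \ref{A} are constructed in Section 3, and the bodies in Theorem \ref{B} in Section 4.

\section{Preliminaries}

{\it Notation:} We write $X=\T\sqcup\R$, where $\T=\R/2\pi\mathbb Z$, and $(f,g)=\int_Xfg$. We set $\ang s=(1+s^2)^{1/2}$ on $\R$ and $\ang s=1$ on $\T$. The sign $\lesssim$ indicates an inequality up to a constant factor. The operator $|D|$ acts on each component of $X$, and parity refers to $s\mapsto-s$ on each component.

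\medskip
The space $C^p$ consists of the functions with bounded continuous derivatives up to order $p$. We let $Y^p=\ang s^{-2}C^p$ and $Y=Y^0$, and note that $Y^p\subset W^{p,1}$ and $W^{p+1,1}\subset C^p$. We also use the weak norm
$$\|f\|_*=\sup\{|(f,\phi)|:\ \|\phi\|_{C^3}\le1\}\lesssim\|f\|_Y .$$
For a smooth symmetric kernel $K$ on $X\times X$, identified with its integral operator, put
$$\|K\|_p=\max_{i,j\le p}\ \sup_s\ \ang s^2\int_X|\partial_s^i\partial_t^jK(s,t)|\,dt .$$

Our model domain $\Omega_0$ is the lower half-plane minus a closed disc with centre $-id$ and radius $r_0<d$. We identify $\partial\Omega_0$ with $X$, letting $s\in\T$ correspond to $-id+r_0(\sin s+i\cos s)$. With $\kappa=(d^2-r_0^2)^{1/2}$, the function
$$w=(i\kappa+z)/(i\kappa-z)$$
maps $\Omega_0$ onto an annulus $e^{-\ell}<|w|<1$ and sends $\infty$ to $-1$. On each component of $X$, the angle $\alpha=-\arg w$ is odd and analytic with $\alpha'>0$. On $\R$ it equals $2\arctan(s/\kappa)$.

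Separate variables in the annulus and use the M\"obius invariance of the form of $|D|$. The Dirichlet integral of the harmonic extension of $u$ is then found to be
$$\mathcal E(u)=(|D|u,u)+(K_0u,u),$$
where
\begin{equation}\label{K0}
K_0(s,t)=\alpha'(s)\alpha'(t)\begin{cases}p_1(\alpha(s)-\alpha(t))&\text{if $s,t$ lie in the same component,}\\
-p_2(\alpha(s)-\alpha(t))&\text{otherwise.}\end{cases}
\end{equation}
Here $2\pi p_1$ and $2\pi p_2$ have the Fourier coefficients $j\coth j\ell-|j|$ and $j/\sinh j\ell$, both read as $1/\ell$ for $j=0$. Both functions are analytic, and Poisson summation gives
\begin{equation}\label{p2}
p_2(\alpha)=\frac{\pi}{4\ell^2}\sum_{n\in\mathbb Z}\operatorname{sech}^2\frac{\pi(\alpha+2\pi n)}{2\ell}>0 .
\end{equation}

A map $\varphi$ of $X$ is called \emph{admissible} if it is an increasing diffeomorphism of each component, fixing $0$, with $\varphi'-1\in Y^p$ for all $p$. Let $\Lambda_\varphi$ be the selfadjoint operator in $L_2(X)$ with the form $\mathcal E(u\circ\varphi^{-1})$ on $H^{1/2}(X)$. If $F\colon\Omega_0\to\Omega$ is conformal and $F\circ\varphi$ is an arclength parametrization of $\partial\Omega$, then $\Lambda_\varphi$ is the Dirichlet-to-Neumann operator of $\Omega$.

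For admissible $\varphi,\psi$, put $\tau=\varphi^{-1}\circ\psi$ and $v=\tau'-1$. A change of variables in the forms shows that
\begin{equation}\label{transfer}
\Lambda_\psi u=\sigma(1+v)u\quad\Longleftrightarrow\quad\Lambda_\varphi(u\circ\tau^{-1})=\sigma\,u\circ\tau^{-1}.
\end{equation}

\begin{lem}\label{kernel}
${\rm 1}^\circ$ For admissible $\varphi$ one has $\Lambda_\varphi=|D|+K_\varphi$, where $K_\varphi$ is a real symmetric kernel with $\|K_\varphi\|_p<\infty$ for all $p$. In these seminorms it depends continuously on $\varphi'-1\in\bigcap_pY^p$. It is negative when $s$ and $t$ lie in different components. If $\varphi$ is odd, then $K_\varphi(-s,-t)=K_\varphi(s,t)$.

${\rm 2}^\circ$ There is a $\delta_0>0$ with the following property. Suppose that $\varphi$ extends holomorphically to $|\operatorname{Im}s|\le\delta\le\delta_0$, with $\|\varphi'(\cdot+iy)-1\|_{Y^3}\le\delta_0$ for $|y|\le\delta$. Let $f=e^{\pm i\sigma s}$ on one component and $f=0$ on the other, where $\sigma>0$ is an integer in the case of $\T$. Then $\|K_\varphi f\|_Y\lesssim e^{-\delta\sigma}$.
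\end{lem}

\begin{proof}
${\rm 1}^\circ$. Let $\lambda(t)=t$ on $\R$ and $\lambda(t)=\sin(t/2)$ on $\T$. For test functions on either component,
$$(|D|u,u)=-\tfrac1\pi\iint\log|\lambda(s-t)|\,u'(s)u'(t)\,ds\,dt .$$
Changing variables and integrating by parts, we find
$$K_\varphi(s,t)=\varphi'(s)\varphi'(t)K_0(\varphi(s),\varphi(t))-\tfrac1\pi\partial_s\partial_t\log G(s,t),\qquad
G=\frac{\lambda(\varphi(s)-\varphi(t))}{\lambda(s-t)},$$
where the last term is present only when $s,t$ lie in the same component. The sign and the symmetry follow from \eqref{K0} and \eqref{p2}. The first term and its derivatives are $O(\ang s^{-2}\ang t^{-2})$. On $\T\times\T$, $G$ is smooth and positive.

On $\R\times\R$, write $G=\int_0^1\varphi'(s+\mu(t-s))\,d\mu$. Then $G-1$, $\varphi'(s)-1$, $\varphi'(t)-1$ and all their derivatives are $O(m(s,t))$, where
$$m(s,t)=\ang s^{-2}+\ang t^{-2}+\int_0^1\ang{s+\mu(t-s)}^{-2}\,d\mu .$$
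For $|s-t|\ge1$ we use the identity $\partial_s\partial_t\log G=(s-t)^{-2}(\varphi'(s)\varphi'(t)G^{-2}-1)$. Altogether, $\partial_s\partial_t\log G$ and its derivatives are $O(\ang{s-t}^{-2}m(s,t))$. Since
$$\int_\R\frac{du}{(1+u^2)(1+(s+\mu u)^2)}=\frac{\pi(1+\mu)}{(1+\mu)^2+s^2}\le2\pi\ang s^{-2}\quad\text{for }0\le\mu\le1,$$
the seminorms are finite. The same estimates applied to differences give the continuity.

${\rm 2}^\circ$. For small $\delta_0$, the function $G(s,t+iy)$ stays close to $1$, and $\alpha(\varphi(t+iy))$ stays close to the real axis. The preceding estimates then give $\int|K_\varphi(s,t+iy)|\,dt\lesssim\ang s^{-2}$ for $|y|\le\delta$. Now move the $t$-integration to $\operatorname{Im}t=\pm\delta$.
\end{proof}

By Schur's test, $K_\varphi$ is a norm limit in $L_2(X)$ of operators with smooth, compactly supported kernels. Hence $\Lambda_\varphi$ has domain $H^1(X)$ and essential spectrum $[0,\infty)$.

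The Poincar\'e--Miranda theorem \cite{Mi40} is the case of a finite index set in the following lemma.

\begin{lem}\label{miranda}
Let $\mathcal Q$ be a countable product of compact intervals $I_j$, with the product topology. For each $j$, let $G_j\colon\mathcal Q\to\R$ be continuous, positive on one of the two faces where the $j$-th coordinate is an endpoint of $I_j$, and negative on the other. Then the $G_j$ have a common zero.
\end{lem}

\begin{proof}
Freeze all but the first $n$ coordinates. By the finite case, the closed set $\{G_1=\dots=G_n=0\}$ is nonempty. These sets decrease with $n$, and $\mathcal Q$ is compact.
\end{proof}

\section{Radiation amplitudes at high frequency}

Let $k\ge2$ be an integer and let $|\sigma-k|\le\frac12$. Let $\Pi$ be the orthogonal projection onto the span of $\cos ks$ and $\sin ks$ on $\T$; it is zero on $\R$. In view of the identity
$$\frac1{|\xi|-\sigma}=\frac1{|\xi|+\sigma}+\frac{2\sigma}{\xi^2-\sigma^2},$$
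we define a reduced resolvent of $|D|$ by
$$R=(|D|+\sigma)^{-1}(1-\Pi)+S .$$
On $\R$, $S$ is convolution with $-\sin\sigma|s|$. On $\T$, it is the Fourier multiplier equal to $2\sigma/(n^2-\sigma^2)$ for $|n|\ne k$ and to $0$ for $|n|=k$. The operator $R$ is symmetric, commutes with differentiation, and preserves parity and the components of $X$.

\begin{lem}\label{res}
The following holds uniformly in $k$ and $\sigma$.

${\rm 1}^\circ$ $R$ is bounded from $Y$ to $C^0$.

${\rm 2}^\circ$ $\|\sigma Rf+f\|_{C^p}\lesssim k^{-1}\|f\|_{W^{p+3,1}}$.

${\rm 3}^\circ$ If $f\in Y$ and $\int_\R fe^{\pm i\sigma s}\,ds=0$, then $Rf\in H^1(X)$ and $(|D|-\sigma)Rf=(1-\Pi)f$. If moreover $f\in Y^2$, then $\|Rf\|_{L_2}\lesssim k^{-1}\|f\|_{Y^2}$.
\end{lem}

\begin{proof}
${\rm 1}^\circ$. The operator $(|D|+\sigma)^{-1}=\int_0^\infty e^{-t\sigma}e^{-t|D|}\,dt$ is an average of Poisson kernels, so it has norm $1/\sigma$ on $C^0$. On $\T$, the convolution kernel of $S$ is
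$$-\cot(\pi\sigma)\cos\sigma s-\sin\sigma|s|+\frac{2\sigma\cos ks}{\pi(\sigma^2-k^2)},\qquad|s|\le\pi .$$
The poles at $\sigma=k$ cancel, and this kernel is uniformly bounded. Thus $S\colon L_1\to C^0$ is uniformly bounded on both components.

${\rm 2}^\circ$. It suffices to take $p=0$. Since $S(-f''-\sigma^2f)=2\sigma(1-\Pi)f$, we have
\begin{equation}\label{Sf}
\sigma Sf=-2(1-\Pi)f-\sigma^{-1}Sf'' .
\end{equation}
Also, $\sigma(|D|+\sigma)^{-1}f=f-(|D|+\sigma)^{-1}|D|f$. Both $\||D|f\|_{C^0}$ and $k^3\|\Pi f\|_{C^0}$ are $\lesssim\|f\|_{W^{3,1}}$, and the estimate follows by addition.

${\rm 3}^\circ$. The vanishing condition gives $Sf(s)=-2\int_s^\infty\sin(\sigma(t-s))f(t)\,dt$ on $\R$, and a similar formula with an integral over $t<s$. So $|Sf(s)|\lesssim\ang s^{-1}\|f\|_Y$. As $(D^2-\sigma^2)Sf=2\sigma(1-\Pi)f$, we get $Sf\in H^2$, and the equation for $Rf$ follows by Fourier transformation. If $f\in Y^2$, then $f''$ satisfies the vanishing condition too, and \eqref{Sf} gives the last estimate.
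\end{proof}

Let $K$ be a symmetric kernel with $\|K\|_6\le M$. Applying ${\rm 2}^\circ$ with $p=3$ to the functions $\partial_s^iK(s,\cdot)$, and using the symmetry of $R$, we obtain for $f\in Y$:
\begin{equation}\label{KR}
\|Kf\|_{Y^6}\lesssim\|f\|_*,\qquad\|\sigma KRf+Kf\|_{Y^6}\lesssim k^{-1}\|f\|_* .
\end{equation}
In particular, $KR$ has norm $O(k^{-1})$ on $Y$.

Write $\cs_+=\cos$ and $\cs_-=\sin$, and fix one of the signs. Let $e_k$ be $\cs_\pm(ks)$ on $\T$ and $0$ on $\R$. Let $f_\sigma$ be $\cs_\pm(\sigma s)$ on $\R$ and $0$ on $\T$. Finally, let $I_k=[k-k^{-1},k+k^{-1}]$. The next theorem is the basis of both constructions.

\begin{thm}\label{main}
Let $K$ be a real symmetric kernel with $K(-s,-t)=K(s,t)$ and $\|K\|_6\le M$, and let $v\in Y$ be real and even. Assume that
$$\|v\|_Y\le\eps\le k^{-3},\qquad\|Ke_k\|_Y+\|Kf_\sigma\|_Y\le\eta\le k^{-3}\quad\text{for }\sigma\in I_k .$$
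For $k\ge k_0(M)$ and $\sigma\in I_k$ there are real numbers $A$ and $B$, depending continuously on $(\sigma,K,v)$, with the following properties.

${\rm 1}^\circ$ If $A=B=0$, then $(|D|+K)u=\sigma(1+v)u$ has a solution $0\ne u\in H^1(X)$ with the parity of $\cs_\pm$.

${\rm 2}^\circ$ With $a=ve_k$ and $b=vf_\sigma$, and with constants depending only on $M$,
\begin{align}
B&=\sigma-k+O(\eta+k\eps),\label{Bexp}\\
A&=(Ka,b)+O\big(k^{-1}\|a\|_*\|b\|_*+\eta+k^3\eps^3\big).\label{Aexp}
\end{align}
In particular, $B$ has opposite signs at the two endpoints of $I_k$.
\end{thm}

\begin{proof}
Let $T=K-\sigma v\colon C^0\to Y$. The norm of $TR$ on $Y$ is $O(k^{-1}+k\eps)$, so for large $k$ we can define
$$g=(1+TR)^{-1}Te_k,\qquad A=(g,f_\sigma),\qquad B=\sigma-k-\pi^{-1}(g,e_k).$$
Suppose that $(\sigma,K,v)$ runs through a convergent sequence. By dominated convergence, each term in the Neumann series for $g$ converges pointwise, while staying bounded in $Y$. The series converges uniformly in the parameters, so $A$ and $B$ are continuous.

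${\rm 1}^\circ$. Put $u=e_k-Rg$. Then $Tu=g$ and $\Pi u=e_k$, and both $u$ and $g$ have the parity of $\cs_\pm$. If $A=0$, Lemma \ref{res} ${\rm 3}^\circ$ applies to $g$. Thus $u\in H^1(X)$, and
$$(|D|-\sigma+T)u=(k-\sigma)e_k+\Pi g=-Be_k .$$

${\rm 2}^\circ$. Since $Te_k=-\sigma a+O(\eta)$ in $Y$, we have $\|g\|_Y\lesssim\eta+k\eps$. This proves \eqref{Bexp}. More precisely,
$$g=-\sigma(a-a_1)+O(\eta+k^2\eps^2)\ \text{ in }Y,\qquad\text{where }a_1=(1+KR)^{-1}KRa .$$
Insert $g=Te_k-TRg$ in the definition of $A$. The functions $e_k$ and $f_\sigma$ live on different components, so $(Te_k,f_\sigma)=(Ke_k,f_\sigma)=O(\eta)$. For the same reason, $(Ra,b)=0$. As $Tf_\sigma=-\sigma b+O(\eta)$ in $Y$, it follows that
$$A=\sigma(Rg,b)+O(\eta)=\sigma^2(Ra_1,b)+O(\eta+k^3\eps^3).$$
By \eqref{KR}, $\|a_1\|_Y\lesssim k^{-1}\|a\|_*$. Using $a_1=KR(a-a_1)$ and \eqref{KR} once more, we get
$$\sigma a_1=-Ka+O(k^{-1}\|a\|_*)\ \text{ in }Y^6 .$$
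Lemma \ref{res} ${\rm 2}^\circ$ now gives $\sigma^2Ra_1=Ka+O(k^{-1}\|a\|_*)$ in $C^3$. Pairing with $b$ proves \eqref{Aexp}.
\end{proof}

The same estimates limit the number of eigenvalues. No symmetry is needed for this.

\begin{thm}\label{upper}
Let $\varphi$ be admissible. For large $k$, $\Lambda_\varphi$ has at most two eigenvalues in $[k-\frac12,k+\frac12]$, counted with multiplicity.
\end{thm}

\begin{proof}
Let $\Lambda_\varphi u=\sigma u$ with $\sigma$ in this interval. Then $u\in H^1\subset C^0$, and $g=K_\varphi u$ satisfies $\|g\|_{Y^3}\lesssim\|u\|_{C^0}$. On $\R$ we have $(|\xi|-\sigma)\hat u=-\hat g$, where $\hat u\in L_2$ and $\hat g$ is continuous. Hence $\hat g(\pm\sigma)=0$, and $u=\Pi u-Rg$. By Lemma \ref{res},
$$\|u-\Pi u\|_{C^0}+\|u-\Pi u\|_{L_2}\lesssim k^{-1}\|u\|_{C^0}.$$
For large $k$ this implies first that $\|u\|_{C^0}\lesssim\|\Pi u\|_{C^0}\lesssim\|u\|_{L_2}$, and then that $\|u-\Pi u\|_{L_2}\lesssim k^{-1}\|u\|_{L_2}$. Three orthonormal eigenfunctions would have a combination of norm $1$ annihilated by $\Pi$, since $\Pi$ has rank two. By the last estimate, that combination would have norm $O(k^{-1})$, a contradiction.
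\end{proof}

This gives the last statement of Theorem \ref{A}. Indeed, a domain as described there is doubly connected. It is therefore the image of some $\Omega_0$ under a conformal map $F$ fixing $\infty$. This map is a smooth diffeomorphism up to the boundary by the Kellogg--Warschawski theorem \cite[Ch.\ 3]{P92}, and it extends meromorphically to $\infty$ by reflection. After rescaling $\Omega_0$ we have $|F'(z)|=1+O(|z|^{-2})$, and the arclength parametrization defines an admissible $\varphi$.

\section{Domains with the maximal number of embedded eigenvalues}

In this section $r_0=1$ and $d=2$. Let $\mathcal G$ be the space of real polynomials times $e^{-s^2}$, which is dense in the real Schwartz space $\mathcal S(\R)$. We regard elements of $\mathcal G$ as zero on $\T$. We first show that small perturbations of the identity come from planar domains, after a correction with three parameters.

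\begin{lem}\label{realize}
There are even functions $\chi_1,\chi_2,\chi_3\in\mathcal G$ with the following property. For odd $r$ near $0$ in $C^\infty(\T)\oplus\mathcal S(\R)$ there is a continuous function $c(r)\in\R^3$, with $c(0)=0$, such that for
\begin{equation}\label{phi}
\varphi(s)=s+r(s)+\sum_{j=1}^3c_j(r)\int_0^s\chi_j ,
\end{equation}
$\Lambda_\varphi$ is the Dirichlet-to-Neumann operator of a domain $F(\Omega_0)$ of the shape described in the first statement of Theorem {\rm\ref{A}}. The conformal map $F$ tends to the identity in $C^\infty$ as $r\to0$.
\end{lem}

\begin{proof}
Consider \eqref{phi} with a free parameter $c\in\R^3$, and let $\lambda=\log(\varphi^{-1})'$. This is an even function, of Schwartz class on $\R$. It is therefore smooth on the boundary of the annulus and flat at $w=-1$. By solving the Dirichlet problem we find a unique real number $c_0$ and a unique holomorphic function $h$, smooth on the closed annulus, such that
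$$h(\bar w)=\overline{h(w)},\qquad\operatorname{Re}h+c_0\log|w|=\lambda\ \text{ on the boundary}.$$
Define
$$\mathcal P(c,r)=\Big(c_0,\ \oint e^h\,dz,\ \partial_wh(-1)\Big),$$
where the integral is taken around the hole. All three entries are real by symmetry. The map $\mathcal P$ is differentiable in $c$, it and its $c$-derivative are continuous in $(c,r)$, and $\mathcal P(0,0)=0$.

At the origin, the derivative of $\mathcal P$ consists of the three linear functionals $c_0$, $\oint h\,dz$ and $\partial_wh(-1)$, applied to data $\lambda=-\chi_j$ which vanish on the inner circle. We claim that these functionals are independent on even data supported in $\{|w|=1,\ w\ne-1\}$. The first two are given by bounded densities on $|w|=1$. They are independent: $\lambda=1$ gives $c_0=1/\ell$ and $h=1$, whereas $\lambda=\cos\alpha$ gives $c_0=0$ and a nonzero multiple of $w-e^{-2\ell}/w$, whose integral with respect to $dz=2i\kappa(1+w)^{-2}dw$ is nonzero. The third is a normal derivative at $-1$, and its density is unbounded there. This proves the claim. By density we can choose even $\chi_j\in\mathcal G$ for which $\partial_c\mathcal P(0,0)$ is invertible. The implicit function theorem gives $c(r)$ with $\mathcal P(c(r),r)=0$.

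The first two conditions say that $e^h$ has a single-valued primitive $F$ with $|F'(\varphi(s))|\varphi'(s)=1$. Thus $F\circ\varphi$ is an arclength parametrization. Since $h(-1)=\partial_wh(-1)=0$, we can normalize $F$ so that $F(z)-z=O(|z|^{-1})$, with the corresponding estimates for all derivatives. As $r\to0$, $h\to0$ in $C^\infty$. Any two points of $\overline{\Omega}_0$ are joined in $\overline{\Omega}_0$ by a path of length at most $\pi/2$ times their distance, so $F$ is injective for small $r$. The image has the stated shape.
\end{proof}

The perturbation of the hole will convert a high-frequency wave into two point sources, located at $\pm\pi/2$. Their traces on the line are
$$P_\pm(s)=-K_0(s,\tfrac\pi2)\mp K_0(s,-\tfrac\pi2),\qquad s\in\R .$$
The next lemma lets us control the amplitudes for different $k$ separately.

\begin{lem}\label{chi}
There are an even $\chi_+\in\mathcal G$ and an odd $\chi_-\in\mathcal G$ such that, with $J_\pm=\int\chi_\pm P_\pm$, for both signs
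\begin{equation}\label{dominant}
\sum_{l\in\mathbb Z\setminus0}\Big(\Big|\int\chi_+P_\pm e^{ils}ds\Big|+\Big|\int\chi_-P_\pm e^{ils}ds\Big|\Big)<\tfrac12|J_\pm| .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{K0}, $P_+$ is even, $P_-$ is odd, and both are analytic on $\R\cup\{\infty\}$. By \eqref{p2}, $P_+>0$. Also $P_-\not\equiv0$, since $0<\alpha(\pi/2)<\pi$ and the first Fourier coefficient of $p_2$ is nonzero. Hence $P_\pm(s)=C_\pm s^{-q_\pm}(1+O(s^{-1}))$ at infinity, with $C_\pm\ne0$, and this expansion can be differentiated.

Take $0\le\chi\in C_c^\infty(1,2)$, $\chi\ne0$, and try $\chi_\pm(s)=\chi(s/L)\pm\chi(-s/L)$. As $L\to\infty$, $|J_\pm|$ is of exact order $L^{1-q_\pm}$. Two integrations by parts show that the left side of \eqref{dominant} is $O(L^{-1-q_\pm})$. So \eqref{dominant} holds for large $L$. It is an open condition in $\mathcal S(\R)$, and we can approximate by elements of $\mathcal G$ of the same parity.
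\end{proof}

We need a sequence that decays only slightly faster than all powers. Let
$$W(n)=n^{-\log\log n}\quad(n\ge16),\qquad m_k=k/(\log k)^2 .$$
The logarithmic derivative of $W$ is $-(1+\log\log n)/n$. Consequently $W(k+l)/W(k)\to1$ as $k\to\infty$, uniformly for $|l|\le\sqrt k$, and $W(m_k)\le\sqrt k\,W(k)$ for large $k$. It follows that for large $k$,
\begin{equation}\label{W}
W(n)\lesssim\ang{n-k}W(k)\ \text{ for }n>m_k,\qquad\sum_{n>m_k}n^2W(n)\le k^4W(k).
\end{equation}

\begin{thm}\label{exist}
There are arbitrarily small odd $r\in C^\infty(\T)\oplus\mathcal S(\R)$ such that, for $\varphi$ given by \eqref{phi} and all large $k$, $\Lambda_\varphi$ has an even and an odd eigenfunction with eigenvalues $k+O(k^{-\infty})$.
\end{thm}

\begin{proof}
Let $N$ be a large integer, and let $\gamma_n=\frac{n\pi}2+\frac\pi4$, so that $|\cs_\pm\gamma_n|=2^{-1/2}$. Take parameters $\theta_n^\pm\in[-1,1]$ for $n\ge N$, and put $\theta_n^\pm=0$ for $n<N$. Define $r=\sum_{n\ge N/2}r_n$, where
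$$r_n(s)=\frac{W(n)}n\begin{cases}\cos\gamma_n\,\sin ns&\text{on }\T,\\
\theta_n^+\chi_+(s)\sin ns-\theta_n^-\chi_-(s)\cos ns&\text{on }\R .\end{cases}$$
The function $r$ is odd and depends continuously on $\theta=(\theta_n^\pm)$. It tends to $0$ in $C^\infty(\T)\oplus\mathcal S(\R)$ as $N\to\infty$, uniformly in $\theta$. Let $\varphi$ be given by \eqref{phi}. Below, $o(1)$ denotes a quantity tending to $0$ as $N\to\infty$, uniformly in $\theta$, in $k\ge N$ and in $\sigma\in I_k$. All sums over $n$ are restricted to $n\ge N/2$.

\smallskip\noindent{\it Step 1: Splitting at frequency $m_k$.}
Fix $k\ge N$ and a sign. Put
$$\tilde r=\sum_{n>m_k}r_n,\qquad\psi=\varphi-\tilde r,\qquad K=K_\psi ,$$
and let $v$ be as in \eqref{transfer}. The map $\psi$ is $C^\infty$-close to the identity, so $\|K-K_0\|_6=o(1)$. Since $|e^{\pm ins}|\le e$ for $n\le m_k$ and $|\operatorname{Im}s|\le1/m_k$, it also satisfies the hypothesis of Lemma \ref{kernel} ${\rm 2}^\circ$ with $\delta=1/m_k$. We may therefore take
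$$\eta=Ce^{-(k-1)/m_k}=o(1)\,W(k)^2 .$$
By \eqref{W}, $\|\tilde r\|_{Y^2}\le\eps$ and $\|v\|_Y\le\eps$ with $\eps=Ck^4W(k)$. Thus Theorem \ref{main} applies, and $k^3\eps^3=o(1)W(k)^2$. Denote the resulting functions of $(\theta,\sigma)$ by $A_k^\pm$ and $B_k^\pm$. They are continuous.

\smallskip\noindent{\it Step 2: The main part of $v$.}
Taylor expansion of $\psi(\tau)+\tilde r(\tau)=\psi(s)$ and of $\tau'=\psi'(s)/\varphi'(\tau)$ gives
$$v=-\frac{\tilde r'}{\psi'}+\frac{\psi''\tilde r}{(\psi')^2}+O(\eps^2)\quad\text{in }Y .$$
Let $\rho$ be the part of $\tilde r'$ where the derivative falls on the trigonometric factors:
$$\rho=\sum_{n>m_k}W(n)\begin{cases}\cos\gamma_n\,\cos ns&\text{on }\T,\\
\theta_n^+\chi_+\cos ns+\theta_n^-\chi_-\sin ns&\text{on }\R .\end{cases}$$
For $\omega\in Y^3$, three integrations by parts show that the $\|\cdot\|_*$-norms of $\omega e^{\pm ins}e_k$ and $\omega e^{\pm ins}f_\sigma$ are $\lesssim\ang{n-k}^{-3}\|\omega\|_{Y^3}$. By \eqref{W}, the resulting series are dominated by $W(k)\sum_l\ang l^{-2}$. Hence $\|\rho e_k\|_*+\|\rho f_\sigma\|_*\lesssim W(k)$. Apart from the $O(\eps^2)$ remainder, every term of $v+\rho$ has an additional factor that is $o(1)$, namely $1/n$ or $1-1/\psi'$. So
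$$\|ve_k+\rho e_k\|_*+\|vf_\sigma+\rho f_\sigma\|_*=o(1)W(k),$$
and \eqref{Aexp} becomes
\begin{equation}\label{A0}
A_k^\pm=\big(K_0(\rho e_k),\rho f_\sigma\big)+o(1)W(k)^2 .
\end{equation}

\smallskip\noindent{\it Step 3: The sign of the amplitude.}
Write $n=k+l$ and convert the products of trigonometric functions to sums. The terms with frequency $n+k$ or $n+\sigma$ are negligible by \eqref{W}. In the other terms we may replace $W(k+l)$ by $W(k)$, and $\sigma$ by $k$, by dominated convergence. On $\T$ this gives, with errors measured in $\|\cdot\|_*$,
$$\frac{\rho e_k}{W(k)}=\tfrac12\cs_\pm(\gamma_k)\sum_{l\in\mathbb Z}\cs_\pm(\tfrac{l\pi}2)\cs_\pm(ls)+o(1)
=\tfrac\pi2\cs_\pm(\gamma_k)\,(\delta_{\pi/2}\pm\delta_{-\pi/2})+o(1).$$
Therefore $K_0(\rho e_k)=-W(k)\big(\frac\pi2\cs_\pm(\gamma_k)P_\pm+o(1)\big)$ in $C^3(\R)$. On $\R$ we find in the same way
$$(P_\pm,\rho f_\sigma)=\tfrac12W(k)\big(\theta_k^\pm J_\pm+E_k^\pm+o(1)\big).$$
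Here $E_k^\pm$ collects the terms with $l\ne0$, so $|E_k^\pm|\le\frac12|J_\pm|$ by \eqref{dominant}. Inserting this in \eqref{A0}, we get
$$A_k^\pm=-\tfrac\pi4\cs_\pm(\gamma_k)\,W(k)^2\big(\theta_k^\pm J_\pm+E_k^\pm+o(1)\big).$$
For large $N$, $A_k^\pm$ thus has one strict sign where $\theta_k^\pm=1$ and the opposite sign where $\theta_k^\pm=-1$, whatever the values of the other variables.

\smallskip\noindent{\it Step 4: Conclusion.}
Fix such an $N$. Apply Lemma \ref{miranda} to the variables $\theta_k^\pm\in[-1,1]$ and $\sigma_k^\pm\in I_k$, $k\ge N$, and to the functions $A_k^\pm(\theta,\sigma_k^\pm)$ and $B_k^\pm(\theta,\sigma_k^\pm)$. At a common zero, Theorem \ref{main} ${\rm 1}^\circ$ and \eqref{transfer} show that each $\sigma_k^\pm$ is an eigenvalue of $\Lambda_\varphi$, with an eigenfunction of parity $\pm$. By \eqref{Bexp}, $\sigma_k^\pm-k=O(\eta+k\eps)=O(k^{-\infty})$.
\end{proof}

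Theorem \ref{A} now follows from Lemma \ref{realize}, Theorem \ref{exist} and Theorem \ref{upper}.

\section{Trapped modes for a pair of surface-piercing bodies}

Let $\Gamma$ be wall-sided. By scaling we may assume that $x_1=\pi$. Let $Q$ be the right half of the fluid domain. It is a quadrilateral with vertices $x_2,\pi,0,\infty$. The right half $Q_0$ of the model domain is also a quadrilateral, with vertices $0$, $-i(d-r_0)$, $-i(d+r_0)$, $\infty$. Its modulus takes every value as $r_0/d$ varies. We can therefore choose $\Omega_0$ so that there is a conformal map $F_0\colon Q_0\to Q$ matching the vertices in this order. The positive real axis is then mapped to the outer free surface, and the semicircle to the inner free surface.

On the free surface we use the coordinate $s=\pi-x$ for $0\le x\le\pi$ and $s=x-x_2$ for $x\ge x_2$. This identifies it with one half of $X$. Let $\varphi_0$ be the odd extension to $X$ of the boundary values of $F_0^{-1}$. At each vertex both quadrilaterals have a right angle formed by straight or circular arcs. Schwarz reflection shows that $\varphi_0$ is analytic and, after rescaling $\Omega_0$, that $F_0(z)=z+O(z^{-1})$ is meromorphic at $\infty$. So $\varphi_0$ is admissible.

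An even eigenfunction of $\Lambda_{\varphi_0}$ has a harmonic extension to $\Omega_0$ that is even in $x$. This extension satisfies the Neumann condition on both vertical sides of $Q_0$. Composing with $F_0^{-1}$ and extending evenly in $x$, we obtain a solution of \eqref{starstar}, with $\nu$ equal to the eigenvalue.

The free surface must remain horizontal, so fewer perturbations are available than in Section 3. Let $\zeta$ map $Q$ conformally onto the lower half-plane, with $\zeta(0)=0$ and $\zeta(z)\sim z^2$ at $\infty$. It maps $\Gamma$ onto an interval $[t_1,t_2]$, where $0<t_1=\zeta(\pi)<t_2=\zeta(x_2)$. Near each finite vertex $z_0$ it is an even analytic function of $z-z_0$, with nonzero second derivative. Let $\mathcal H$ be the real vector space of functions
$$h(z)=\int\frac{\beta(t)}{\zeta(z)-t}\,dt,\qquad\beta\in C_c^\infty((t_1,t_2);\R).$$
These functions are holomorphic in $Q$ and smooth on $\overline Q$, and they are real on $\partial Q\setminus\Gamma$. The norms
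$$\|h\|_{(p)}=\max_{i\le p}\ \sup_Q\ (1+|z|^2)\,|h^{(i)}(z)|$$
are finite. The restriction of $h$ to the free surface defines an even function on $X$, also denoted $h$, with $\|h\|_{Y^p}\lesssim\|h\|_{(p)}$. We put
$$L_1(h)=\int_0^\pi h(x)\,dx,\qquad L_2(h)=\int_{-\infty}^0h(iy)\,dy .$$

\begin{lem}\label{bodies}
${\rm 1}^\circ$ $L_1$ and $L_2$ are linearly independent on $\mathcal H$.

${\rm 2}^\circ$ Let $h$ be a limit of elements of $\mathcal H$ in all the norms $\|\cdot\|_{(p)}$, with $L_1(h)=L_2(h)=0$ and $\|h\|_{(1)}$ small. Put
$$\Phi(z)=z+\int_0^zh\ \text{ on }\overline Q,\qquad\mu(s)=s+\int_0^sh\ \text{ on }X .$$
Then $\Phi(\Gamma)$ is a smooth simple arc in the quadrant, meeting the real axis at right angles. Every even eigenfunction of $\Lambda_\varphi$, where $\varphi=\varphi_0\circ\mu^{-1}$, gives a trapped mode for this arc.
\end{lem}

\begin{proof}
${\rm 1}^\circ$. The two functionals pair $\beta$ with the Stieltjes transforms of nonzero positive measures carried by the disjoint intervals $(0,t_1)$ and $(-\infty,0)$. These transforms are analytic and linearly independent on $(t_1,t_2)$.

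${\rm 2}^\circ$. The map $\Phi$ preserves the negative imaginary axis, and it preserves $[0,\pi]$ because $L_1(h)=0$. On $[x_2,\infty)$, $\operatorname{Im}\Phi$ is constant. Its value is the limit of $\operatorname{Im}(\Phi(z)-z)$ at infinity, which is $-L_2(h)=0$. The intrinsic distance in $\overline Q$ is comparable to the Euclidean one, so $\Phi$ is injective for small $h$. Thus $\Phi(Q)$ is the right half of the fluid domain for $\Phi(\Gamma)$. The map $\mu$ is odd and admissible, and $\mu(s)$ is the arclength coordinate on the new free surface. The last assertion follows as above, with $F_0$ replaced by $\Phi\circ F_0$.
\end{proof}

Fix $h^1,h^2\in\mathcal H$ with $L_i(h^j)=\delta_{ij}$, and write $h^\circ=h-L_1(h)h^1-L_2(h)h^2$. Next fix $0\le\beta_0\in C_c^\infty(1,2)$, $\beta_0\ne0$, and define
$$\omega(z)=\int\frac{\beta_0(t)}{z+t}\,dt,\qquad h_k^{\rm in}=\omega\big(k^2(t_1-\zeta)\big),\qquad h_k^{\rm out}=\omega\big(k^2(\zeta-t_2)\big).$$
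For large $k$ these functions belong to $\mathcal H$, and their norms $\|\cdot\|_{(p)}$ are $O(k^{2p})$. They are concentrated within distance about $1/k$ of the inner and the outer end of $\Gamma$, respectively. More precisely, $h_k^{\rm in}=O((1+k^2s^2)^{-1})$ for $s\in[-\pi,\pi]=\T$, and $h_k^{\rm in}=O(k^{-2}(1+|z|^2)^{-1})$ on the outer free surface and on the imaginary axis. The corresponding bounds hold for $h_k^{\rm out}$, with the two parts of the free surface interchanged. In particular, $L_1$ and $L_2$ are $O(k^{-1})$ on both functions.

\begin{proof}[Proof of Theorem {\rm\ref{B}}]
Let an integer $p\ge1$ and a small $\delta>0$ be given. We take
$$h=\sum_{j\ge p}h_j,\qquad h_j=k_j^{-n_j}\big(h_{k_j}^{\rm in}+\theta_jh_{k_j}^{\rm out}\big)^\circ,\qquad n_j=2j+6,$$
with parameters $\theta_j\in[-1,1]$. The integers $k_j$ will be chosen successively, independently of $\theta$, with $k_{j+1}\ge k_j^2$. Since $\|h_j\|_{(j)}\le C_jk_j^{-6}$, we can require that $\|h_j\|_{(j)}\le2^{-j}\delta$. The series then converges in all norms, uniformly in $\theta$, and $\|h\|_{(p)}\le\delta$. Let $\varphi$ and $\mu$ be as in Lemma \ref{bodies}.

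Suppose that the $k_i$ with $i<j$ have been chosen, and write $k=k_j$ and $n=n_j$. Let $\mu_j$ and $\psi=\varphi_0\circ\mu_j^{-1}$ be the maps associated with $\sum_{i<j}h_i$. They do not depend on $k$, and they form a compact family of odd admissible maps as $\theta$ varies. Let $K=K_\psi$, let $v$ be as in \eqref{transfer}, and use the even parity. Integration by parts shows that we can take $\eta=O(k^{-\infty})$ in Theorem \ref{main}. Here and below, $k\to\infty$, uniformly in $\theta$, in $\sigma\in I_k$ and in the later choices of $k_i$.

Since $\tau=\mu\circ\mu_j^{-1}$, we have
\begin{equation}\label{vww}
(v\circ\mu_j)\,\mu_j'=\sum_{i\ge j}h_i=h_j+O(k^{-2n})\quad\text{in }Y .
\end{equation}
So we can take $\eps=Ck^{-n}$, and Theorem \ref{main} provides continuous functions $A_j$ and $B_j$ of $(\theta,\sigma)$.

To find $a=ve_k$, let $\|\phi\|_{C^3}\le1$. By \eqref{vww},
$$(a,\phi)=\int_\T h_j(s)\cos(k\mu_j(s))\,\phi(\mu_j(s))\,ds+O(k^{-2n}).$$
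The term $h_k^{\rm out}$ in $h_j$ contributes $O(k^{-n-2})$. So do the corrections $h^1$ and $h^2$, after one integration by parts. For the remaining term we substitute $s=y/k$ and use that $t_1-\zeta=\kappa_1s^2+O(s^4)$, with $\kappa_1>0$. Dominated convergence gives
$$k^{n+1}(a,\phi)=C_{\rm in}\,\phi(0)+o(1),$$
uniformly in $\phi$, where
$$C_{\rm in}=\int_\R\omega(\kappa_1y^2)\cos(\mu_j'(0)y)\,dy
=\int\beta_0(t)\,\frac{\pi}{\sqrt{\kappa_1t}}\,e^{-\mu_j'(0)\sqrt{t/\kappa_1}}\,dt>0 .$$
The same calculation applies to $b=vf_\sigma$ on $\R$. Denoting the origins of the two components by $0_\T$ and $0_\R$, we thus have in the norm $\|\cdot\|_*$:
$$a=k^{-n-1}\big(C_{\rm in}\,\delta_{0_\T}+o(1)\big),\qquad b=k^{-n-1}\big(\theta_jC_{\rm out}\,\delta_{0_\R}+o(1)\big),$$
with $C_{\rm out}>0$. As $n\ge6$, we have $k^3\eps^3=o(k^{-2n-2})$, and \eqref{Aexp} gives
$$A_j=k^{-2n-2}\big(\theta_jC_{\rm in}C_{\rm out}K_\psi(0_\R,0_\T)+o(1)\big).$$
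The coefficient of $\theta_j$ is negative by Lemma \ref{kernel}, and it is bounded away from zero by compactness. We can therefore fix $k_j$ so large that $A_j<0$ wherever $\theta_j=1$ and $A_j>0$ wherever $\theta_j=-1$. This completes the choice of the sequence.

Now apply Lemma \ref{miranda} to the variables $\theta_j\in[-1,1]$ and $\nu_j\in I_{k_j}$, and to the functions $A_j(\theta,\nu_j)$ and $B_j(\theta,\nu_j)$. At a common zero, every $\nu_j$ is an eigenvalue of $\Lambda_\varphi$ with an even eigenfunction. By Lemma \ref{bodies}, the arc $\Phi(\Gamma)$ has a trapped mode for each $\nu_j$. Since $\|h\|_{(p)}\le\delta$, with $p$ and $\delta$ arbitrary, this arc can be placed in any $C^\infty$-neighbourhood of $\Gamma$.
\end{proof}

\begin{rem}
The frequencies in Theorem \ref{B} form a very sparse sequence, in contrast to \eqref{star}. In Section 3 the line can be perturbed along its length, so that one Fourier coefficient is assigned to each amplitude. For water waves our controls accumulate at the ends of $\Gamma$. We do not determine the largest possible growth of the number of trapping frequencies.
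\end{rem}

\begin{rem}
Conformal maps are used throughout, so the proofs concern harmonic functions in the plane. They do not treat higher dimensions, or the operator $-\Delta+M^2$ with $M>0$, which are also included in the scattering theory of \cite{GMW26}.
\end{rem}

\end{document}
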